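\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\opS}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\va}{{\bf a}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vE}{{\bf E}}
\newcommand{\vxi}{{\boldsymbol\xi}}
\newcommand{\vrho}{{\boldsymbol\rho}}
\newcommand{\vmu}{{\boldsymbol\mu}}

\begin{document}

\title[Langmann's formula from the wave equation]{A derivation of
Langmann's formula for the Jack polynomials from the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


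\begin{abstract}
We give a short proof of Langmann's explicit formula for the
eigenfunctions of the Sutherland model. The formula rests on a kernel
function identity, which we obtain from the chain rule: the kernel is a
power of a Cauchy determinant, and this determinant solves the free
wave equation term by term. No three-body identity and no theory of
Jack polynomials is needed. We also show directly that the
eigenfunctions are non-zero, and we extend the proof to the elliptic
Calogero-Sutherland model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
In this paper we give a new proof of the main theorem of
\cite{L06} (Theorem~2.1 there), which expresses the eigenfunctions of
the Sutherland model, and thus the Jack polynomials, as explicit finite
sums of contour integrals. The proof covers all particle numbers, all
couplings $\lambda>0$ and all partitions, and it is self-contained. We
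first fix notation, then describe the earlier proofs and the idea of
ours.

\bigskip

{\bf The Sutherland model.} Let $N\geq2$, $\lambda>0$ and
$\gamma=2\lambda(\lambda-1)$. The Sutherland Hamiltonian \cite{Su} is
the differential operator
\begin{equation}
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+\gamma U(\vx),\qquad
U(\vx)=\sum_{j<k}V(x_j-x_k), \label{H}
\end{equation}
where
\begin{equation}
V=-(\log\theta)'',\qquad \theta(r)=\sin(r/2), \label{V}
\end{equation}
so that $V(r)=1/[4\sin^2(r/2)]$. One looks for eigenfunctions
$P(\vz)\Psi_0(\vx)$, with $P$ a symmetric polynomial in the variables
$z_j=\ee^{\ii x_j}$ and
\begin{equation}
\Psi_0(\vx)=\prod_{j<k}\theta(x_j-x_k)^\lambda . \label{Psi0}
\end{equation}
The eigenvalue equation is to hold at all real $\vx$ for which the
$z_j$ are distinct. Branches of $\Psi_0$ differ there by locally
constant factors, and any of them may be used. A {\em partition} is a
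vector $\vn\in\Z^N$ with $n_1\geq\dots\geq n_N\geq0$. We write
$\vxi^{\vm}=\prod_j\xi_j^{m_j}$, and $|\vv|$ is the Euclidean norm.

\bigskip

{\bf Earlier proofs.} The substance of the theorem is an identity
$H(\vx)K=H(\vy)K$ for an explicit product $K(\vx,\vy)$, called a kernel
function. The rest is a triangular recursion. The difficulty in the
identity is that differentiating $K$ twice produces the squares of the
derivatives of $\log K$, and hence sums over triples of particles.

The proof in \cite{L06} takes the identity from \cite[Appendix~A]{L01},
where these sums are evaluated using Sutherland's ground state equation
and a three-term relation for the cotangent. The shortest direct proofs
that we know \cite{L07,HL,L10} specialize Sen's identity for particles
of different masses \cite{Sen}. That identity is proved by separating
the two-body and three-body sums, symmetrizing them, and reducing each
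by a functional equation. There are also less elementary routes. As
noted in \cite{L06}, the kernel identity follows from Stanley's
Cauchy formula for the Jack polynomials \cite{St}. It is also a limit
of kernel identities for difference operators \cite{HR}, which are tied
to the determinants of Cauchy and Frobenius \cite{KN,KNS}.

\bigskip

{\bf The idea of the proof.} We never expand the squares. Since $K$ is
the $\lambda$-th power of a function $C$ that does not depend on
$\lambda$, their sum can be read off from the single case $\lambda=1$.
In that case there is no interaction and the identity is the wave
equation for $C$. It holds because $C$ is a determinant, each term of
which is a product of travelling waves.

Powers of the Vandermonde determinant, that is, the ground state, are
treated in a related spirit in \cite[Section~4.6]{Xu}. We are not aware
of an earlier use of this argument for the kernel function. The passage
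from the kernel identity to the eigenfunctions (Steps 2 and 3 below) is
Langmann's, written with generating functions as in \cite{HL,L14}.

\bigskip

{\bf Plan of the paper.} Section~\ref{sec2} contains the theorem and its
complete proof. Section~\ref{sec3} treats the elliptic model, and
Section~\ref{sec4} collects some remarks, including the identification
with the Jack polynomials.

\section{Eigenfunctions of the Sutherland model}
\label{sec2}
Define $\vrho$, $\vE_{jk}$ and $\cE_0$ by
\[
\rho_j=\tfrac12(N+1-2j),\qquad
(\vE_{jk})_\ell=\delta_{j,\ell}-\delta_{k,\ell},\qquad
\cE_0(\vm)=|\vm+\lambda\vrho|^2 .
\]
For $|z_j|=1<|\xi_1|<\dots<|\xi_N|$ let
\begin{equation}
G(\vz,\vxi)=\frac{\prod_{j<k}\Theta(\xi_j/\xi_k)^\lambda}
{\prod_{j,k}\Theta(z_j/\xi_k)^\lambda},\qquad \Theta(\xi)=1-\xi,
\label{G}
\end{equation}
with principal values of the powers. The result to be proved is the
following.

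\begin{theorem}[Langmann]
\label{thm1}
For $\vm\in\Z^N$ and any $\varepsilon>0$, let
\begin{equation}
f_\vm(\vz)=\prod_{j=1}^N\left[\oint_{|\xi_j|=\ee^{\varepsilon j}}
\frac{\dd\xi_j}{2\pi\ii\xi_j}\,\xi_j^{m_j}\right]G(\vz,\vxi).
\label{f}
\end{equation}
For a partition $\vn$, let
\begin{equation}
\alpha_\vn(\vm)=\delta_{\vm,\vn}+\sum_{s=1}^\infty\;
\sum_{\substack{j_1<k_1\\ \nu_1\geq1}}\cdots
\sum_{\substack{j_s<k_s\\ \nu_s\geq1}}\delta_{\vm,\vn^{(s)}}
\prod_{r=1}^s\frac{\gamma\,\nu_r}{\cE_0(\vn^{(r)})-\cE_0(\vn)},
\label{alpha}
\end{equation}
where $\vn^{(r)}=\vn+\sum_{\ell=1}^r\nu_\ell\vE_{j_\ell k_\ell}$, and let
\begin{equation}
P_\vn(\vz)=\sum_{\vm\in\Z^N}\alpha_\vn(\vm)f_\vm(\vz). \label{P}
\end{equation}
Then $\Psi_\vn(\vx)=P_\vn(\vz)\Psi_0(\vx)$ is an eigenfunction of $H$
with eigenvalue $\cE_0(\vn)$.
\end{theorem}

We regard (\ref{alpha}) as a sum over paths from $\vn$ to $\vm$ with
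steps $\nu\vE_{jk}$. The next lemma shows that the formulas make sense.
Its proof does not use the theorem and is given at the end of this
section.

\begin{lemma}
\label{lem0}
{\rm (a)} The denominators in (\ref{alpha}) are positive, the sums
(\ref{alpha}) and (\ref{P}) have finitely many non-zero terms, and the
$f_\vm$ and $P_\vn$ are symmetric polynomials.

{\rm (b)} $P_\vn\neq0$.
\end{lemma}

Part (b) is needed to call $\Psi_\vn$ an eigenfunction. In \cite{L06}
such questions are left to a comparison with Sutherland's solution.

\begin{proof}[Proof of Theorem \ref{thm1}]
There are three steps.

\bigskip

{\bf Step 1: Powers of a solution of the wave equation.} Put
$X=\sum_j(x_j-y_j)$ and
\begin{equation}
C(\vx,\vy)=\ee^{-\ii NX/2}\,
\frac{\prod_{j<k}\theta(x_j-x_k)\,\theta(y_k-y_j)}
{\prod_{j,k}\theta(x_j-y_k)},\qquad
\Box=\sum_{j=1}^N\bigl(\partial_{x_j}^2-\partial_{y_j}^2\bigr).
\label{C}
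\end{equation}
We work near a complex point $(\vx,\vy)$ at which no factor vanishes.

The fraction in (\ref{C}) is Cauchy's determinant
$\det[1/\theta(x_j-y_k)]$.\footnote{Insert $z_j=\ee^{\ii x_j}$,
$\xi_k=\ee^{\ii y_k}$ and $\ee^{\ii a}-\ee^{\ii b}=2\ii\,\ee^{\ii
(a+b)/2}\theta(a-b)$ in
\[
\prod_{j,k}(z_j-\xi_k)\cdot\det\Bigl[\frac1{z_j-\xi_k}\Bigr]
=\prod_{j<k}(z_j-z_k)(\xi_k-\xi_j).
\]
We recall the classical proof. The left side is a polynomial of degree
$N(N-1)$, antisymmetric in $\vz$ and in $\vxi$, so it is a constant
multiple of the right side. At $\vxi=\vz$ both sides equal
$\prod_{j\neq k}(z_j-z_k)$.}
Thus
\[
C=\sum_{\sigma\in S_N}{\rm sgn}(\sigma)\prod_{j=1}^N
g(x_j-y_{\sigma(j)}),\qquad g(r)=\ee^{-\ii Nr/2}/\theta(r).
\]
The term labeled by $\sigma$ depends only on the differences
$x_j-y_{\sigma(j)}$, so it is annihilated by
$\partial_{x_j}^2-\partial_{y_{\sigma(j)}}^2$ for every $j$. Hence
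$\Box C=0$.

Write $C=\ee^u$. The chain rule gives, for every $\lambda$,
\[
\Box C^\lambda=(\lambda\,\Box u+\lambda^2Q)\,C^\lambda,\qquad
Q=\sum_j\bigl[(\partial_{x_j}u)^2-(\partial_{y_j}u)^2\bigr].
\]
The case $\lambda=1$ shows that $Q=-\Box u$, and therefore
\[
\Box C^\lambda=-\lambda(\lambda-1)(\Box u)\,C^\lambda .
\]
Now $\Box$ annihilates $X$ and each $\log\theta(x_j-y_k)$, so
(\ref{C}) and (\ref{V}) give $\Box u=-2U(\vx)+2U(\vy)$. We conclude that
$\Box C^\lambda=\gamma[U(\vx)-U(\vy)]C^\lambda$, which is the kernel
identity
\begin{equation}
H(\vx)\,C^\lambda=H(\vy)\,C^\lambda . \label{Id}
\end{equation}

\bigskip

{\bf Step 2: Comparison of coefficients.} Let $\xi_j=\ee^{\ii y_j}$ with
$1<|\xi_1|<\dots<|\xi_N|$, and put $F_\vm=f_\vm\Psi_0$. By (\ref{f}),
the Laurent series of $G$ is $\sum_\vm f_\vm\,\vxi^{-\vm}$. Since
\begin{equation}
\Theta(\ee^{\ii r})=-2\ii\,\ee^{\ii r/2}\theta(r), \label{Tt}
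\end{equation}
and since $\sum_{j<k}(y_j-y_k)=2\vrho\cdot\vy$ and
$\sum_{j,k}(x_j-y_k)=NX$, the function $C^\lambda$ is locally a constant
multiple of
\[
\Psi_0(\vx)\,\ee^{-\ii\lambda\vrho\cdot\vy}\,G(\vz,\vxi)
=\sum_{\vm\in\Z^N}F_\vm(\vx)\,\ee^{-\ii(\vm+\lambda\vrho)\cdot\vy}.
\]
In the same region
$V(y_j-y_k)=-\sum_{\nu\geq1}\nu\,(\xi_j/\xi_k)^\nu$ for $j<k$. Laurent
series of holomorphic functions can be multiplied and differentiated
term by term. Comparing coefficients in (\ref{Id}) we thus get
\begin{equation}
HF_\vm=\cE_0(\vm)F_\vm-\gamma\sum_{j<k}\sum_{\nu\geq1}\nu\,
F_{\vm+\nu\vE_{jk}} . \label{HF}
\end{equation}

\bigskip

{\bf Step 3: Summation over paths.} Removing the last step of each path
in (\ref{alpha}) gives
\begin{equation}
[\cE_0(\vm)-\cE_0(\vn)]\,\alpha_\vn(\vm)
=\gamma\sum_{j<k}\sum_{\nu\geq1}\nu\,\alpha_\vn(\vm-\nu\vE_{jk}).
\label{rec}
\end{equation}
For $\vm=\vn$ both sides are zero, as no path returns to $\vn$. We
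multiply (\ref{HF}) by $\alpha_\vn(\vm)$, sum over $\vm$, and shift
$\vm$ in the last term. All sums are finite, and (\ref{rec}) yields
\[
H\Psi_\vn=\sum_\vm\Bigl(\cE_0(\vm)-[\cE_0(\vm)-\cE_0(\vn)]\Bigr)
\alpha_\vn(\vm)F_\vm=\cE_0(\vn)\Psi_\vn . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem0}]
(a) Let $\Gamma$ be the set of linear combinations of the $\vE_{jk}$,
$j<k$, with non-negative integer coefficients. If $v_1\geq\dots\geq v_N$
and $\vmu\in\Gamma$, then $\vv\cdot\vmu\geq0$, and so
\begin{equation}
|\vv+\vmu|^2>|\vv|^2\qquad\text{for }\vmu\in\Gamma,\ \vmu\neq0 .
\label{pos}
\end{equation}
Taking $\vv=\vn+\lambda\vrho$ shows that the denominators are positive.

Give $\vxi^{-\vm}$ the weight $h(\vm)=\sum_j jm_j$. The function $G$ is
a power series in the quantities $z_j/\xi_k$, of weight $k$, and
$\xi_j/\xi_k$ with $j<k$, of weight $k-j$. These weights are positive,
so $G$ has finitely many terms of each weight. Thus $f_\vm$ is a
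polynomial, clearly symmetric, and it is zero if $h(\vm)<0$. A step
$\nu\vE_{jk}$ lowers $h$ by at least $\nu$. Hence only finitely many
paths from $\vn$ end at a given $\vm$, and only finitely many end in the
region $h\geq0$.

(b) We use the positivity that underlies the scalar product in
\cite[Section~VI.10]{McD}. Put $w_k=1/\xi_k$. For a polynomial $p(\vw)$,
define
\[
L(p)=\sum_\vm\alpha_\vn(\vm)\,d_\vm,\qquad\text{where}\quad
p(\vw)\prod_{j<k}\Theta(\xi_j/\xi_k)^\lambda=\sum_\vm d_\vm\vxi^{-\vm}.
\]
For $p=\vw^{\va}$ only the finitely many
$\vm\in(\vn+\Gamma)\cap(\va-\Gamma)$ contribute. So $L$ is a real linear
functional with
\begin{equation}
L(\vw^\vn)=1,\qquad L(\vw^{\va})=0\quad\text{unless }\va\in\vn+\Gamma .
\label{L}
\end{equation}
By (\ref{pos}) with $\vv=\vn$, the set $\vn+\Gamma$ contains no
rearrangement of $\vn$ other than $\vn$. Hence $L$ is non-zero on the
symmetrization of $\vw^\vn$. It is therefore non-zero on one of the
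products $p_\kappa$ of power sums $p_r(\vw)=\sum_kw_k^r$, because these
products span the symmetric polynomials. Now
\begin{equation}
\prod_{j,k}(1-z_jw_k)^{-\lambda}
=\exp\Bigl(\lambda\sum_{r\geq1}\frac{p_r(\vz)p_r(\vw)}{r}\Bigr)
=\sum_\kappa c_\kappa\,p_\kappa(\vz)p_\kappa(\vw),\qquad c_\kappa>0 .
\label{Pi}
\end{equation}
By definition, $P_\vn$ is the result of applying $L$ to (\ref{Pi}) in
the variables $\vw$; only the terms of degree $\sum_jn_j$ in $\vw$
contribute. Thus $P_\vn=\sum_\kappa c_\kappa L(p_\kappa)p_\kappa$, and
$L(P_\vn)=\sum_\kappa c_\kappa L(p_\kappa)^2>0$.
\end{proof}

\section{Eigenfunctions of the elliptic Calogero-Sutherland model}
\label{sec3}
The same proof gives the elliptic extension outlined in
\cite[Section~3]{L06}. For $0<q<1$, replace $\Theta$ by
\[
\Theta(\xi)=(1-\xi)\prod_{m=1}^\infty(1-q^{2m}\xi)(1-q^{2m}/\xi).
\]
Define $\theta$ by (\ref{Tt}), so that $\theta(r)$ is a constant multiple
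of $\vartheta_1(r/2,q)$. Then $V=-(\log\theta)''$ is the Weierstrass
$\wp$-function up to an additive constant. We define $H$, $\Psi_0$, $G$,
$f_\vm$, $F_\vm$ and $C$ as before. Here $\Theta(\xi)^\lambda$, for
$q^2<|\xi|<1$, is the product of the principal powers of the factors,
and we require $\ee^{\varepsilon N}<q^{-2}$.

\bigskip

{\bf Step 1.} Cauchy's determinant is replaced by that of Frobenius
\cite{Fr} (see also \cite{KN}): if $\theta(t)\neq0$, then
\[
\det\left[\frac{\theta(t+x_j-y_k)}{\theta(t)\,\theta(x_j-y_k)}\right]
=\frac{\theta(t+X)}{\theta(t)}\,
\frac{\prod_{j<k}\theta(x_j-x_k)\,\theta(y_k-y_j)}
{\prod_{j,k}\theta(x_j-y_k)} .
\]
Choose $t$ such that also $\theta(t+X)\neq0$ near the point considered.
Since $X=\sum_j(x_j-y_{\sigma(j)})$ for every $\sigma$, the function $C$
is again a sum over $\sigma$ of functions of the differences
$x_j-y_{\sigma(j)}$. So $\Box C=0$, and (\ref{Id}) follows as before.

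\bigskip

{\bf Step 2.} Expanding $\log\Theta$ gives, for $q^2<|\ee^{\ii r}|<1$,
\[
V(r)=-\sum_{\nu\neq0}S_\nu\ee^{\ii\nu r},\qquad
S_\nu=\frac{\nu}{1-q^{2\nu}},\quad S_{-\nu}=q^{2\nu}S_\nu\quad(\nu>0).
\]
Thus (\ref{HF}) holds with $\sum_{\nu\neq0}S_\nu$ in place of
$\sum_{\nu\geq1}\nu$.

\bigskip

{\bf Step 3.} Paths can now return to $\vn$, and the sums are infinite.
Let $\Lambda$ be the set of $\vm\in\Z^N$ with $\sum_jm_j=\sum_jn_j$, and
let $\cB$ be the Banach space of functions $a$ on $\Lambda$ with
$\|a\|=\sum_\vm|a(\vm)|\ee^{\varepsilon h(\vm)}<\infty$. The operator
\[
(\opS a)(\vm)=\sum_{j<k}\sum_{\nu\neq0}S_\nu\,a(\vm-\nu\vE_{jk})
\]
has norm at most
$\sum_{j<k}\sum_{\nu\neq0}S_\nu\ee^{-\varepsilon\nu(k-j)}<\infty$. Let
$\cE$ differ from $\cE_0(\vm)$ for all
$\vm\in\Lambda\setminus\{\vn\}$. Let $D_\cE$ be multiplication by
$1/[\cE_0(\vm)-\cE]$ at $\vm\neq\vn$ and by $0$ at $\vm=\vn$. With
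$\delta_\vn(\vm)=\delta_{\vm,\vn}$, Langmann's series for the
coefficients and his equation for the eigenvalue read
\begin{equation}
\alpha=\sum_{s=0}^\infty(\gamma D_\cE\opS)^s\delta_\vn,\qquad
\cE=\cE_0(\vn)-\gamma(\opS\alpha)(\vn). \label{ell}
\end{equation}
Theorem~3.1 of \cite{L06} is stated without convergence hypotheses. We
prove it in the following form.

\begin{theorem}
\label{thm2}
{\rm (a)} If the series in (\ref{ell}) converges in $\cB$ and $\cE$
satisfies the second equation there, then
$\Psi=\sum_\vm\alpha(\vm)F_\vm$ converges and $H\Psi=\cE\Psi$.

{\rm (b)} Let $\vn$ be a partition with $\cE_0(\vm)\neq\cE_0(\vn)$ for
all $\vm\in\Lambda\setminus\{\vn\}$. For a suitable $\varepsilon$ and
all sufficiently small $q$, there is a real $\cE$ for which the
hypotheses of {\rm (a)} hold and $\Psi\neq0$.
\end{theorem}

\begin{proof}
(a) By (\ref{f}), $|f_\vm(\vz)|\leq{\rm const}\cdot\ee^{\varepsilon
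h(\vm)}$ uniformly in a complex neighborhood of the torus $|z_j|=1$. So
the series for $\Psi$ converges and can be differentiated term by term.
We have
\[
[\cE_0(\vm)-\cE]\,\alpha(\vm)=\gamma(\opS\alpha)(\vm).
\]
For $\vm\neq\vn$ this follows from
$\alpha=\delta_\vn+\gamma D_\cE\opS\alpha$, and for $\vm=\vn$ it is the
second equation in (\ref{ell}). In particular $\cE_0\alpha\in\cB$. The
sums in Step 3 of Section~\ref{sec2} thus converge absolutely, and the
same computation gives $H\Psi=\cE\Psi$.

(b) Since $\cE_0(\vm)\to\infty$ as $|\vm|\to\infty$, there is
$\Delta>0$ with $|\cE_0(\vm)-\cE_0(\vn)|\geq2\Delta$ on
$\Lambda\setminus\{\vn\}$. Fix $\varepsilon$ so large that
$\|\gamma\opS\|<\Delta/2$ at $q=0$. This persists for small $q$, because
$\opS$ is norm continuous in $q$. On the interval
$|\cE-\cE_0(\vn)|\leq\Delta$ we then have
$\|\gamma D_\cE\opS\|\leq1/2$. So $\alpha$ exists, is continuous in
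$(\cE,q)$, and satisfies $\|\alpha\|\leq2\|\delta_\vn\|$. It follows
that $|\gamma(\opS\alpha)(\vn)|<\Delta$, and the intermediate value
theorem gives a solution $\cE$ in this interval.

At $q=0$ we have $(\opS\alpha)(\vn)=0$ on the whole interval. Hence, as
$q\to0$, the solution $\cE$ tends to $\cE_0(\vn)$ and $\alpha$ tends to
$\alpha_\vn$ in $\cB$. Also, $G$ tends to (\ref{G}) uniformly on the
contours. So $\sum_\vm\alpha(\vm)f_\vm$ tends to $P_\vn$ on the torus,
and it is non-zero for small $q$ by Lemma~\ref{lem0}(b).
\end{proof}

We make no claim about convergence when the condition in (b) fails, as
it does for integer $\lambda$. For earlier convergence results see
\cite{L14} and, for ordinary perturbation theory, \cite{KT}.

\section{Final remarks}
\label{sec4}
{\bf 1.} The Jack polynomials were not used above. To identify $P_\vn$
with one of them we need three standard facts about the monic Jack
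polynomials $J_\vk$ with parameter $1/\lambda$; see \cite{St} and
\cite[Section~VI.10]{McD}. First, $J_\vk(\vz)$ is $\vz^\vk$ plus a
combination of other monomials $\vz^{\va}$ with $\va\in\vk-\Gamma$.
Second, $H(J_\vk\Psi_0)=\cE_0(\vk)J_\vk\Psi_0$. Third, the product
(\ref{Pi}) equals $\sum_\vk b_\vk J_\vk(\vz)J_\vk(\vw)$, summed over
partitions, with
\[
b_\vk=\prod\frac{a+\lambda(l+1)}{a+1+\lambda l}.
\]
This product is over the cells of $\vk$, and $a$ and $l$ are their arm
and leg lengths.

Applying $L$ gives $P_\vn=\sum_\vk b_\vk L(J_\vk)J_\vk$. By (\ref{L}),
$L(J_\vn)=1$ and only $\vk\in\vn+\Gamma$ occur. For such $\vk\neq\vn$ we
have $\cE_0(\vk)>\cE_0(\vn)$, so Theorem~\ref{thm1} forces these terms to
vanish. Thus
\[
P_\vn=b_\vn J_\vn ,
\]
whether or not the eigenvalue is degenerate. In particular the $P_\vn$
form a basis of the symmetric polynomials; compare the completeness
results in \cite{HL}.

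\bigskip

{\bf 2.} Step 1 uses that all factors of the kernel have exponent
$\pm\lambda$, so that the kernel is a power of one determinant. It does
not give Sen's identity for arbitrary masses, which remains the tool for
the deformed models in \cite{HL,L10}.

\end{document}
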